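\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EJ}{\mathcal{E}_J}
\newcommand{\cI}{\hat{\mathcal I}}
\newcommand{\cJ}{\hat{\mathcal J}}
\newcommand{\cT}{\hat{\mathcal T}}

\title{Periods of the currents in the interacting\\ two-site Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive an exact oscillator equation for the transition current between adjacent levels of the interacting two-site Bose-Hubbard model. It gives the periods of the currents in terms of an elliptic integral, with explicit two-sided error bounds of optimal order at every particle number $N$. The bounds cover every interaction strength in the symmetric junction, outside the self-trapped levels, and every tilt when $\Lambda=|K|(N+1)/2\EJ\le 3/4$. We then prove that in the symmetric junction the $N$ periods are strictly monotone in the energy, for every $N$ and every $0<\Lambda\le1$. The threshold $1$ cannot be raised.
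\end{abstract}

\section{Introduction}

Interference between two Bose-Einstein condensates was seen soon after the first condensates were made \cite{Andrews}, and Josephson oscillations and self-trapping were later measured in single junctions \cite{Albiez,Zibold}. The standard model for these experiments is the two-site Bose-Hubbard model \cite{Leggett,Milburn}, which can be treated by the Bethe ansatz \cite{Links}. Santos Filho \cite{Santos} wrote second-order Heisenberg equations for its three currents, and extended them to a more general model in \cite{Santos2}. When the interaction $K$ vanishes, the equations of \cite{Santos} close and give the period $2\pi\hbar/\sqrt{\EJ^2+\Delta\mu^2}$. For $K\neq0$ they do not close.

With interaction, the mean-field periods are elliptic integrals \cite{Raghavan}. The quantum frequencies have been computed by semiclassical quantization and by $1/N$ expansions \cite{Graefe,Ribeiro,Chuchem,Strunz,Veksler}. Rigorous Bohr-Sommerfeld rules are also available \cite{Charles,LeFloch}. They hold as $N\to\infty$, at regular or nondegenerate critical energies, with unspecified constants. A monotone drift of the level spacing at weak coupling was found perturbatively in \cite{Witthaut,Veksler}, and it is the origin of the collapses and revivals studied in \cite{Veksler}. These results do not bound the error at a given $N$, nor do they establish monotonicity at a given $N$ up to the critical coupling.

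In this paper we do both. Theorem \ref{t1} encloses the periods between explicit bounds, and Theorems \ref{t2} and \ref{t4} work this out for the symmetric and the tilted junction. Theorem \ref{t3} proves strict monotonicity. Three of the tools are known: the map from a spin to a particle in a Razavy potential \cite{Razavy,UZ}, the constant sign of the Wronskian of consecutive eigenfunctions \cite{Adler}, and the fourth-order relation behind the recursions for transition moments \cite{Banerjee}. Testing a positive solution against a trial function goes back to Barta \cite{Barta}, and level spacings in potentials are a classical subject \cite{GM}. The step that is new, to our knowledge, is to test the Wronskian against a Poisson kernel that moves along a complex classical orbit.

The Hamiltonian is
\begin{equation}
\hat H=\frac K8(\hat N_1-\hat N_2)^2-\frac{\Delta\mu}{2}(\hat N_1-\hat N_2)-\frac{\EJ}{2}(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1),
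\end{equation}
with canonical boson operators $\hat a_j$ and $\hat N_j=\hat a_j^\dagger\hat a_j$. Throughout, the interaction $K$ is nonzero, the tunneling amplitude $\EJ$ is positive and the tilt $\Delta\mu$ is real.

\section{Symmetries}

The total number $\hat N_1+\hat N_2$ is conserved, and we fix its value $N\ge1$. Put
\begin{equation}
a=\frac{\EJ}{|K|},\qquad d=-\frac{\Delta\mu}{K},\qquad D=\frac da,\qquad \Lambda=\frac{N+1}{2a}.
\end{equation}
The unitary map $\hat a_2\to-\hat a_2$ reverses the sign of the tunneling term only. After applying it when $K>0$, we have $\hat H=-\frac K2\hat h$ for both signs of $K$, where
\begin{equation}
\hat h=-\tfrac14(\hat N_1-\hat N_2)^2-d(\hat N_1-\hat N_2)-a(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1).
\end{equation}
Exchanging the wells sends $D$ to $-D$.

In the Fock basis $\hat h$ is tridiagonal with nonzero off-diagonal entries. Its eigenvalues $\lambda_0<\dots<\lambda_N$ are therefore simple, with real orthonormal eigenvectors $|n\rangle$. The index $n$ counts upward in energy if $K<0$ and downward if $K>0$. For $0\le n<N$ define
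\begin{equation}
\gamma_n=\lambda_{n+1}-\lambda_n,\quad e_n=\frac{\lambda_n+\lambda_{n+1}}2,\quad \omega_n=\frac{|K|\gamma_n}{2\hbar},\quad T_n=\frac{2\pi}{\omega_n}.
\end{equation}
Thus $\omega_n$ is the Bohr frequency of a pair of adjacent levels, and $\bar E_n=-Ke_n/2$ is the mean energy of the pair.

\section{Currents Algebra}

The currents of \cite{Santos} are
\[
\cT=\tfrac12(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1),\quad
\cJ=\tfrac1{2i}(\hat a_1^\dagger\hat a_2-\hat a_2^\dagger\hat a_1),\quad
\cI=\tfrac12(\hat N_1-\hat N_2).
\]
They are the components of a spin $N/2$, and $\hat h=-\cI^2-2d\cI-2a\cT$.

Following \cite{UZ}, represent the Fock state $|k,N-k\rangle$ by the function $e^{(k-N/2)x}/\sqrt{k!(N-k)!}$. Then $\cI=\partial_x$ and $\cT=\frac N2\cosh x-\sinh x\,\partial_x$. Multiplying all functions by $e^{-a\cosh x+dx}$ turns $\cI$ into $\partial_x+a\sinh x-d$, and turns $\hat h$ into
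\begin{equation}\label{V}
-\partial_x^2+V(x),\qquad V(x)=(a\sinh x-d)^2-2a^2\Lambda\cosh x .
\end{equation}
The image $\psi_n$ of $|n\rangle$ is a square-integrable eigenfunction of (\ref{V}). It has at most $N$ real zeros, because it is a positive factor times a sum of $N+1$ exponentials. By Sturm's theorem, $\psi_0,\dots,\psi_N$ are the first $N+1$ eigenfunctions of (\ref{V}).

For every real $x$ we have
\begin{equation}\label{range}
\min V<\lambda_0,\qquad \lambda_N<V(x+i\pi).
\end{equation}
The first inequality is clear. For the second, use $-\cI^2\le c^2-2c\cI$ with $c=-d-a\sinh x$. This gives
\[
\hat h\le c^2+2a(\cI\sinh x-\cT)\le c^2+aN\cosh x<V(x+i\pi).
\]

Fix $n<N$. Write $u=\psi_n$, $v=\psi_{n+1}$, $\gamma=\gamma_n$ and $e=e_n$, and choose $u,v>0$ for large $x$. Up to a constant factor, the Wronskian $W=uv'-u'v$ is the transition current between the two states. Put
\[
Q=4(e-V),\qquad Lg=Qg''+\tfrac32Q'g'+\tfrac12Q''g .
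\]

\begin{lemma}\label{l1}
$W>0$ on $\mathbb R$. For every smooth $g$ that is bounded together with its derivatives,
\begin{equation}\label{weak}
\int W\,\big(g''''+Lg+\gamma^2g\big)\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $W'=-\gamma uv$, so the critical points of $W$ are the zeros of $u$ and $v$. These zeros interlace strictly. Hence $W=uv'>0$ at each zero of $v$, and $W=-u'v>0$ at each zero of $u$. Since $W(\pm\infty)=0$, it follows that $W>0$. This argument applies to any smooth confining potential.

Let $U=V-e$ and $f=uv$. From $u''=(U+\gamma/2)u$ and $v''=(U-\gamma/2)v$ we get
\[
f''=2Uf+2u'v',\qquad (u'v')'=Uf'+\tfrac\gamma2W .
\]
So $f'''=4Uf'+2U'f+\gamma W$. Substituting $f=-W'/\gamma$ gives
\[
W''''+QW''+\tfrac12Q'W'+\gamma^2W=0 .
\]
Multiply by $g$ and integrate by parts. There are no boundary terms, since $W$ and its derivatives decay faster than any exponential.
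\end{proof}

Positivity shows that every frequency $\omega_n$ really occurs in the currents. The $\psi_m$ are orthogonal in $L^2(\mathbb R)$, so
\begin{equation}\label{line}
\begin{split}
\langle n|\cI|n+1\rangle\int u^2dx&=\int u\,\big(v'+(a\sinh x-d)v\big)\,dx\\
&=\int\Big(\frac12+\frac a\gamma\cosh x\Big)W\,dx>0 .
\end{split}
\end{equation}
The Heisenberg equation for $\cI$ makes $\cJ$ proportional to its time derivative, so $\langle n|\cJ|n+1\rangle\ne0$ as well. In any superposition of $|n\rangle$ and $|n+1\rangle$, the expectations of $\cI$ and $\cJ$ therefore oscillate harmonically about their means, with period $T_n$.

\section{Currents Quantum Dynamics}

\subsection{The oscillator equation and the periods}

With $X=e^x$ we have $Q=-a^2\Pi(X)/X^2$, where
\begin{equation}\label{Pi}
\Pi(X)=X^4-4(\Lambda+D)X^3+\Big(4D^2-2-\frac{4e}{a^2}\Big)X^2-4(\Lambda-D)X+1 .
\end{equation}
Suppose that $\Pi$ has two positive roots $X_1<X_2$ and two nonreal roots $Z,\bar Z$, with $\theta=\arg Z\in(0,\pi)$. Put
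\[
S=X_1+X_2,\quad G=X_1X_2,\quad S'=Z+\bar Z,\quad G'=|Z|^2=1/G .
\]
We call $e$ \emph{admissible} if the roots are of this form and
\begin{equation}\label{adm}
S'<S,\qquad S'/G'<S/G .
\end{equation}
Sections \ref{sym} and \ref{tilt} verify this condition in terms of the parameters. For admissible $e$ define
\begin{equation}\label{M}
r=\sin^2\frac\theta2,\qquad M=\frac\pi2\left(\int_{X_1}^{X_2}\frac{dX}{\sqrt{-\Pi(X)}}\right)^{-1}.
\end{equation}
Below, $t$ is a dimensionless time and a dot means $d/dt$. The classical motion $\dot x^2=Q(x)$, that is $\dot X^2=-a^2\Pi(X)$, has frequency $\Omega=2aM$ and quarter period $\tau=\pi/(2\Omega)$.

\begin{lemma}\label{l2}
If $e$ is admissible, then $\dot\zeta^2=Q(\zeta)$ has a smooth complex solution $\zeta=x_0+i\xi$ on $[-\tau,\tau]$ that is even in $t$. Its imaginary part increases strictly from $\xi(0)=\theta$ to $\xi(\tau)=\pi$.
\end{lemma}

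\begin{proof}
Let $X_\pm$ be the roots of $X^2-2\sigma X+\varpi$, where
\[
\sigma=\frac{G-G'}{S-S'},\qquad \varpi=\frac{GS'-G'S}{S-S'} .
\]
By (\ref{adm}) and $GG'=1$ we have $\varpi<0$, so $X_-<0<X_+$. Put $Y=(X-X_+)/(X-X_-)$. The identities $G-\sigma S+\varpi=0$ and $G'-\sigma S'+\varpi=0$ say that $Y(X_1)=-Y(X_2)$ and $Y(Z)=-Y(\bar Z)$. Hence $[X_1,X_2]$ is mapped to an interval $[-\alpha,\alpha]$, and $Z$ is mapped to $i\beta$ with $\beta>0$. The equation of motion becomes
\[
\dot Y^2=C^2(\alpha^2-Y^2)(Y^2+\beta^2),\qquad C>0 .
\]
Substituting $Y=\alpha\cos\varphi$ in the real motion gives
\[
\tau=\int_0^{\pi/2}\frac{d\varphi}{C\sqrt{\beta^2+\alpha^2\cos^2\varphi}} .
\]

Now let $\dot\varphi=C\sqrt{\beta^2+\alpha^2\cos^2\varphi}$ with $\varphi(0)=0$, so that $\varphi(\pm\tau)=\pm\pi/2$. Direct substitution shows that $Y=i\beta/\cos\varphi$ also solves the equation of motion. In the original variable this solution is
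\begin{equation}\label{orbit}
e^{\zeta}=\frac{X_+\cos\varphi+i\beta|X_-|}{\cos\varphi-i\beta}.
\end{equation}
Its argument is $\xi=\arg(X_+\cos\varphi+i\beta|X_-|)+\arg(\cos\varphi+i\beta)$. Each term increases strictly to $\pi/2$ as $\varphi$ goes from $0$ to $\pi/2$.
\end{proof}

Along this orbit define the Poisson kernel
\begin{equation}
P(x,t)=\operatorname{Im}\coth\frac{x-\zeta(t)}2=\frac{\sin\xi(t)}{\cosh(x-x_0(t))-\cos\xi(t)} .
\end{equation}
It is positive for $|t|<\tau$ and vanishes at $t=\pm\tau$.

\begin{lemma}\label{l3}
$LP=\partial_t^2P$.
\end{lemma}

\begin{proof}
Let $k=\coth\frac{x-\zeta}2$. Since $\ddot\zeta=Q'(\zeta)/2$, we have $\partial_t^2k=Q(\zeta)k_{\zeta\zeta}+\frac12Q'(\zeta)k_\zeta$. For fixed $\zeta$, the difference $R=Lk-\partial_t^2k$ is a rational function of $X$. Its only possible poles are $e^\zeta$, $0$ and $\infty$.

Near $y=x-\zeta=0$, the polar part of $k$ is $2/y$. Its contribution to $R/2$ is
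\[
\frac{2\big(Q(x)-Q(\zeta)\big)}{y^3}-\frac{3Q'(x)+Q'(\zeta)}{2y^2}+\frac{Q''(x)}{2y},
\]
which is regular at $y=0$ by Taylor's formula.

Write $Q=\sum_{l=-2}^2q_lX^l$ with real $q_l$. Then
\[
LX^m=\sum_l q_l\,(m+l)(m+l/2)\,X^{m+l}.
\]
As $X\to\infty$, $k=1+2\sum_{m\ge1}e^{m\zeta}X^{-m}$. By the last formula, the terms with $m\ge1$ produce only negative powers of $X$ in $Lk$. Also $\partial_t^2k\to0$. So $R=2q_2X^2+\frac12q_1X+o(1)$. In the same way, $R=-2q_{-2}X^{-2}-\frac12q_{-1}X^{-1}+o(1)$ as $X\to0$. By Liouville's theorem, $R$ is the sum of these four terms. It is therefore real for real $x$, and taking imaginary parts proves the lemma.
\end{proof}

Now smear the transition current with this kernel, $F(t)=\int W(x)P(x,t)\,dx$. Lemmas \ref{l1} and \ref{l3} give the exact equation
\begin{equation}\label{SHO}
\ddot F+\gamma^2F=-\int W\,\partial_x^4P\,dx,\qquad F(\pm\tau)=0,
\end{equation}
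with $F>0$ on $(-\tau,\tau)$. This takes the place, for $K\neq0$, of the harmonic oscillator equation of \cite{Santos}. Multiplying by $\cos\Omega t$ and integrating by parts, we obtain
\begin{equation}\label{avg}
\gamma^2-4a^2M^2=-\Big\langle\frac{\partial_x^4P}{P}\Big\rangle .
\end{equation}
The average is taken in the probability measure on $\mathbb R\times(-\tau,\tau)$ that is proportional to $W(x)P(x,t)\cos\Omega t\,dx\,dt$.

To bound the right side, put
\[
\kappa=\cot^2\frac\xi2,\qquad z=\Big(1+(1+\kappa)\sinh^2\frac{x-x_0}2\Big)^{-1}\in(0,1].
\]
Then $P=\sqrt\kappa\,z$ and $(\partial_xz)^2=z^2(1-z)(1+\kappa z)$. Differentiating this relation gives
\begin{equation}
\frac{\partial_x^4P}{P}=B_0(z)+\kappa B_1(z)+\kappa^2B_2(z),
\end{equation}
where
\[
B_0=\tfrac{15}2z^2-\tfrac{15}2z+1,\quad B_1=30z^3-35z^2+\tfrac{15}2z,\quad B_2=24z^4-30z^3+\tfrac{15}2z^2 .
\]
On $[0,1]$ their maxima are $1$, $5/2$ and $3/2$, attained at $z=1$. Their minima are
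\[
B_0(\tfrac12)=-\tfrac78,\quad B_1\big(\tfrac{7+\sqrt{22}}{18}\big)\approx-1.674>-\tfrac74,\quad B_2\big(\tfrac{15+\sqrt{65}}{32}\big)\approx-0.860>-\tfrac78 .
\]
Therefore
\begin{equation}\label{point}
-\tfrac78(1+\kappa)^2\le\frac{\partial_x^4P}{P}\le1+\tfrac52\kappa+\tfrac32\kappa^2\le\tfrac32(1+\kappa)^2 .
\end{equation}
By Lemma \ref{l2}, $1+\kappa=1/\sin^2(\xi/2)\le1/r$. Inserting (\ref{point}) into (\ref{avg}) and multiplying by $K^2/4$ proves the following.

\begin{theorem}\label{t1}
Let $N\ge1$ and $0\le n<N$. Suppose that $e_n$ is admissible, and evaluate $M$ and $r$ in (\ref{M}) at $e=e_n$. Then
\begin{equation}\label{main}
-\frac{3K^2}{8r^2}\le\Big(\frac{2\pi\hbar}{T_n}\Big)^2-\EJ^2M^2\le\frac{7K^2}{32r^2}.
\end{equation}
\end{theorem}

\subsection{The symmetric junction}\label{sym}

Let $\Delta\mu=0$ and $\delta=1-\Lambda$. With $s=\sinh(x/2)$,
\begin{equation}\label{Vs}
V=-2a^2\Lambda+4a^2(s^4+\delta s^2).
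\end{equation}
We write $\operatorname{AGM}$ for the arithmetic-geometric mean.

\begin{theorem}\label{t2}
Let $\Delta\mu=0$, $N\ge1$ and $K\ne0$. Suppose that $|\bar E_n|<\EJ(N+1)/2$, which holds for every $n$ if $\Lambda\le1$. Then $e_n$ is admissible, and $r\in(\max(0,\delta),1)$ and $M$ are given by
\begin{gather}
r(r-\delta)=\frac\Lambda2-\frac{K\bar E_n}{2\EJ^2},\qquad M=\operatorname{AGM}(\sqrt p,\sqrt q),\\
p=r(1+r-\delta),\qquad q=2r-\delta .\nonumber
\end{gather}
Moreover,
\begin{equation}\label{sharp}
-\frac{15+r^2}{64r^2}\,K^2\le\Big(\frac{2\pi\hbar}{T_n}\Big)^2-\EJ^2M^2\le\frac{7(5+2r+r^2)}{256r^2}\,K^2 .
\end{equation}
\end{theorem}

For $\Lambda>1$, the hypothesis excludes only the pairs whose mean energy lies on or beyond the separatrix, on the self-trapped side.

\begin{proof}
The hypothesis says that $|e|<2a^2\Lambda$. The bound $e<2a^2\Lambda=V(i\pi)$ always holds by (\ref{range}). If $\Lambda\le1$, then also $e>\min V=-2a^2\Lambda$. So we can write
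\begin{equation}\label{er}
e+2a^2\Lambda=4a^2r(r-\delta),\qquad Q=16a^2(r-\delta-s^2)(s^2+r),
\end{equation}
with $\max(0,\delta)<r<1$. The roots of $\Pi$ satisfy $X_1X_2=1$ and $Z=e^{i\theta}$, with $\sin^2(\theta/2)=r$. Since $S'<2<S$, the energy is admissible.

Here $X_\pm=\pm1$, and (\ref{orbit}) gives $x_0=0$ and $\kappa=\kappa_0\cos^2\varphi$, where $\kappa_0=(1-r)/r$. Substituting $\zeta=i\xi$ and $s^2=-1/(1+\kappa)$ in $\dot\zeta^2=Q$ gives
\begin{equation}\label{phi}
\dot\varphi=2a\sqrt{p\sin^2\varphi+q\cos^2\varphi},\qquad q-p=(r-\delta)(1-r)>0 .
\end{equation}
Gauss's integral for the arithmetic-geometric mean now gives the formula for $M$.

To prove (\ref{sharp}), consider the distribution of $\varphi\in(0,\pi/2)$ in the average (\ref{avg}). Its density is proportional to
\[
\cos^2\varphi\cdot\Big[\int Wz\,dx\Big]\cdot\Big[\frac1{\dot\varphi}\Big]\cdot\Big[\frac{\cos\Omega t}{\cos\varphi}\Big].
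\]
We claim that each bracket is nondecreasing in $\varphi$. The first is, because $W>0$ and $\kappa$ decreases. The second is, by (\ref{phi}).

For the third, $y=\cos\varphi$ satisfies $\ddot y=-\chi y$ with $\chi=4a^2\big(2p-q+2(q-p)y^2\big)$, which decreases on $(0,\tau)$. Let $c=\cos\Omega t$. The function $\dot cy-c\dot y$ vanishes at $0$ and $\tau$, and its derivative is $(\chi-\Omega^2)cy$. It therefore rises and then falls, so it is nonnegative. Hence $c/y$ is nondecreasing.

Chebyshev's integral inequality, with weight $\cos^2\varphi$, now gives $\langle\cos^2\varphi\rangle\le3/4$ and $\langle\cos^4\varphi\rangle\le5/8$. Consequently
\begin{align*}
\langle1+\tfrac52\kappa+\tfrac32\kappa^2\rangle&\le1+\tfrac{15}8\kappa_0+\tfrac{15}{16}\kappa_0^2=\frac{15+r^2}{16r^2},\\
\langle(1+\kappa)^2\rangle&\le1+\tfrac32\kappa_0+\tfrac58\kappa_0^2=\frac{5+2r+r^2}{8r^2}.
\end{align*}
Together with (\ref{avg}) and (\ref{point}), this is (\ref{sharp}).
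\end{proof}

These bounds are tight enough to separate neighboring periods, even for small $N$ and at the critical coupling.

\begin{theorem}\label{t3}
Let $\Delta\mu=0$, $N\ge2$ and $0<|K|(N+1)\le2\EJ$. Then
\[
T_0>T_1>\dots>T_{N-1}.
\]
Thus the level spacings of $\hat H$ decrease strictly with the energy if $K>0$, and increase strictly if $K<0$. For each fixed $\Lambda>1$, the sequence $T_n$ is not monotone once $N$ is large enough.
\end{theorem}

\begin{proof}
In Steps 1--4 we have $0\le\delta<1$.

\emph{Step 1: $\gamma_1>\gamma_0$.} We combine a Riccati argument of the type used in \cite{EMN} with the Darboux transformation \cite{Crum} and a gap comparison as in \cite{AB}.

For $x>0$, both $V'=a^2(\sinh2x-2\Lambda\sinh x)$ and $V'''=a^2(4\sinh2x-2\Lambda\sinh x)$ are positive. The function $w=-\psi_0'/\psi_0$ is odd. It differs from $a\sinh x$ by a function that is bounded together with its derivatives, and it satisfies $w'=w^2-V+\lambda_0$. Hence $(\psi_0^2w')'=-V'\psi_0^2$. Integrating from $x$ to $\infty$ shows that $w'>0$ for $x\ge0$.

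The function $y=w''$ satisfies
\[
y''=2wy'+6w'y-V''',\qquad y(0)=0,\qquad y(+\infty)=+\infty .
\]
At a nonpositive minimum with $x>0$, this equation would give $y''<0$, which is impossible. So $w''>0$ for $x>0$.

The Darboux partner $V+2w'$ has eigenvalues $\lambda_1,\lambda_2,\dots$, so its first gap is $\gamma_1$. Let $\phi_0,\phi_1$ be the first two normalized eigenfunctions for the even potential $V+2\epsilon w'$, with $0\le\epsilon\le1$. The derivative of the first gap with respect to $\epsilon$ is $2\int w'(\phi_1^2-\phi_0^2)\,dx$. By the positivity in Lemma \ref{l1}, the odd function $\phi_1/\phi_0$ is strictly monotone. So on $x>0$ the function $\phi_1^2-\phi_0^2$ has zero integral and changes sign once, from negative to positive. Since $w'$ increases there, the derivative of the gap is positive. This proves $\gamma_1>\gamma_0$.

\emph{Step 2: lower bounds on $r$.} Let $1\le n\le N-2$. Let $r_1<r_2$ be the values of $r$ at $e_n$ and $e_{n+1}$, and put $\rho_i=a^{2/3}r_i$. By (\ref{Vs}), for every $b>0$,
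\[
V+2a^2\Lambda\ge\frac{a^2x^4}{4}\ge b^2x^2-\frac{b^4}{a^2}.
\]
Comparing with the harmonic oscillator and optimizing over $b$ gives
\[
\lambda_m+2a^2\Lambda\ge\tfrac34\,(a^2/4)^{1/3}(2m+1)^{4/3}.
\]
Now use (\ref{er}) and $r^2\ge r(r-\delta)$. Since $n\ge1$,
\[
\rho_1^2\ge\frac{3\,(3^{4/3}+5^{4/3})}{32\cdot4^{1/3}}>0.76,\qquad
\rho_2^2\ge\frac{3\,(5^{4/3}+7^{4/3})}{32\cdot4^{1/3}}>1.29 .
\]
Hence $\rho_1>0.87$ and $\rho_2>1.13$.

\emph{Step 3: if $\gamma_{n+1}\le\gamma_n$, then $\rho_2^2-\rho_1^2<0.56$.} Let
\[
\mathcal M(p,q)=\operatorname{AGM}(\sqrt p,\sqrt q)^2=\Big(\frac2\pi\int_0^{\pi/2}\frac{d\varphi}{\sqrt{p\sin^2\varphi+q\cos^2\varphi}}\Big)^{-2}.
\]
This is a power mean with exponent $-1/2$. It is therefore superadditive, by the reverse Minkowski inequality. Also $\mathcal M(p,q)\ge\sqrt{pq}$.

Put $\Sigma=r_1+r_2-\delta$, so that $\Sigma>r_2>r_1$. Then $p_2-p_1=(r_2-r_1)(1+\Sigma)$ and $q_2-q_1=2(r_2-r_1)$, so
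\[
M_2^2-M_1^2\ge(r_2-r_1)\sqrt{2(1+\Sigma)} .
\]
On the other hand, (\ref{sharp}) and $\gamma_{n+1}\le\gamma_n$ give
\begin{align*}
4a^2(M_2^2-M_1^2)&\le\frac{15+r_2^2}{16r_2^2}+\frac{7(5+2r_1+r_1^2)}{64r_1^2}\\
&\le\sqrt{1+\Sigma}\,\Big(\frac{15}{16r_2^2}+\frac5{8r_1^2}\Big).
\end{align*}
The last step uses $15+r^2\le15\sqrt{1+r}$ and $7(5+2r+r^2)\le40\sqrt{1+r}$ on $[0,1]$. Each of these compares a convex function with a concave one and holds at both endpoints.

Combining the two estimates and using Step 2,
\[
\rho_2-\rho_1\le\frac5{64\sqrt2}\Big(\frac3{\rho_2^2}+\frac2{\rho_1^2}\Big)<0.276 .
\]
So $\eta=\rho_2/\rho_1$ lies in $(1,1.32)$. On that interval $(1+1/\eta)(3+2\eta^2)$ is increasing and less than $11.4$. Therefore
\[
\rho_2^2-\rho_1^2\le\frac{5}{64\sqrt2}\cdot\frac{(1+1/\eta)(3+2\eta^2)}{\rho_2}<\frac{5}{64\sqrt2}\cdot\frac{11.4}{1.13}<0.56 .
\]

\emph{Step 4: a contradiction.} Still assume $\gamma_{n+1}\le\gamma_n$. Put $\nu=\gamma_{n+1}/(2a^{2/3})$ and $\vartheta=\Sigma/(r_1+r_2)$. Since $\delta<r_1$, we have $1/2<\vartheta\le1$. By (\ref{er}),
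\[
\gamma_{n+1}\le\frac{\gamma_n+\gamma_{n+1}}2=e_{n+1}-e_n=4a^2\vartheta\,(r_2^2-r_1^2).
\]
Step 3 then gives $\nu<1.12\,\vartheta$, so $\nu^2<1.26\,\vartheta^2$.

Next, $p_2\ge r_2$ and $q_2\ge2r_2\vartheta$, so $M_2^2\ge r_2\sqrt{2\vartheta}$. The lower bound in (\ref{sharp}) implies $\gamma_{n+1}^2\ge4a^2M_2^2-r_2^{-2}$. Hence
\[
\nu^2\ge\rho_2\sqrt{2\vartheta}-\frac1{4\rho_2^2}>1.13\sqrt{2\vartheta}-0.2 .
\]
The function $1.13\sqrt{2\vartheta}-0.2-1.26\,\vartheta^2$ is concave. It exceeds $0.6$ at $\vartheta=1/2$ and $0.13$ at $\vartheta=1$, so it is positive in between. The two bounds on $\nu^2$ are therefore incompatible, and $\gamma_{n+1}>\gamma_n$.

\emph{Step 5: the threshold.} Fix $\Lambda>1$ and let $N\to\infty$, so that $a\to\infty$. The function $V/a^2=\sinh^2x-2\Lambda\cosh x$ has two equal nondegenerate minima, at $\cosh x=\Lambda$. In this limit each low eigenvalue agrees, up to $o(a)$, with the corresponding eigenvalue of the direct sum of the harmonic approximations at the minima \cite{Simon}. Thus $\lambda_{2m}$ and $\lambda_{2m+1}$ both equal
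\[
\min V+(2m+1)\,a\sqrt{\Lambda^2-1}+o(a).
\]
So $\gamma_0$ and $\gamma_2$ are $o(a)$, while $\gamma_1\sim2a\sqrt{\Lambda^2-1}$.
\end{proof}

By (\ref{line}) and Theorem \ref{t3}, each of the Heisenberg operators $\cI$ and $\cJ$ contains the $2N$ distinct frequencies $\pm\omega_n$ when $\Delta\mu=0$ and $0<\Lambda\le1$. Any linear differential equation with constant scalar coefficients for either current then has order at least $2N$, compared with order two at $K=0$.

\subsection{The tilted junction}\label{tilt}

\begin{theorem}\label{t4}
Let $N\ge1$ and $0<\Lambda\le3/4$, and let $\Delta\mu$ be arbitrary. Then every $e_n$ is admissible and $r\ge1-\Lambda$. Consequently, for all $0\le n<N$,
\begin{equation}\label{uniform}
\left|\Big(\frac{2\pi\hbar}{\EJ T_n}\Big)^2-M^2\right|\le\frac{3\Lambda^2}{2(1-\Lambda)^2(N+1)^2}.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{range}), $\Pi$ has at least two distinct positive roots and no negative root. By (\ref{Pi}), the four roots and their reciprocals add up to $8\Lambda$. Four positive roots would force $8\Lambda\ge8$. So two of the roots are nonreal, and
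\[
8\Lambda=S(1+1/G)+S'(1+G),\qquad S\ge2\sqrt G,\qquad S'=2\cos\theta/\sqrt G .
\]
It follows that
\[
8\Lambda\ge2\big(\sqrt G+1/\sqrt G\big)(1+\cos\theta)\ge8(1-r),
\]
so $r\ge1-\Lambda$.

If $S'\ge S$, the same identity gives
\[
8\Lambda\ge S\,(2+G+1/G)\ge\frac{2(1+G)^2}{\sqrt G}\ge\frac{32}{3\sqrt3}>6,
\]
contrary to $\Lambda\le3/4$. This proves the first inequality in (\ref{adm}). The second follows by exchanging the wells, which sends $X$ to $1/X$. Finally, insert $r\ge1-\Lambda$ and $|K|=2\EJ\Lambda/(N+1)$ into (\ref{main}).
\end{proof}

As $K\to0$ at fixed $N$, the error in (\ref{uniform}) vanishes and $T_n$ tends to the period found in \cite{Santos}.

The order $K^2$ of the error cannot be improved. Take $N=1$ and let $K\to0$ with $\EJ$ and $D$ fixed. Then $W\propto e^{-2a(\cosh x-Dx)}$ concentrates at the point $x_*$ where $\sinh x_*=D$. Also $\Pi\to(X^2-2DX-1)^2$, and the orbit (\ref{orbit}) shrinks to the point $-e^{-x_*}$. So $r\to1$, $\kappa\to0$, and $z\to1/(1+D^2)$ at $x=x_*$. Equation (\ref{avg}) gives
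\[
\Big(\frac{2\pi\hbar}{T_0}\Big)^2-\EJ^2M^2=-\frac{K^2}4\Big[B_0\Big(\frac1{1+D^2}\Big)+o(1)\Big].
\]
In the limit, this attains the upper bound in (\ref{main}) when $|\Delta\mu|=\EJ$, and the lower bound in (\ref{sharp}) when $\Delta\mu=0$.

\section{Summary}

We have shown that the transition current between adjacent levels, smeared along a complex classical orbit, obeys an exact oscillator equation with a controlled source. This extends the period formula of \cite{Santos} to the interacting model, with explicit errors at every $N$. For $\Lambda\le3/4$ the bound is of order $N^{-2}$, uniformly in the level and the tilt. In the symmetric junction the periods are strictly ordered on the whole range $0<\Lambda\le1$, and this range is optimal as $N\to\infty$.

The results concern the frequencies between adjacent levels, of which all other Bohr frequencies are sums. They do not cover the self-trapped doublets. For a tilted junction with $\Lambda>3/4$ they apply only where (\ref{adm}) holds, and the ordering of the periods in a tilted junction is left open.

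\end{document}
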